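\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}
\def\ZZ{\mathbb Z}
\def\Zp{{\mathbb Z_p}}
\def\Qp{{\mathbb Q_p}}
\def\Cp{{\mathbb C_p}}
\def\cO{\mathcal O}
\def\cB{\mathcal B}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\DD{\mathcal D}
\def\bL{\mathbf L}
\def\Log{\mathrm{Log}}
\def\Per{\mathrm{Per}}
\def\lat#1#2{\langle #1\rangle_{#2}}
\def\smallmat#1{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmb}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
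\newtheorem{rem}[thm]{Remark}

\title{Note on the slopes of the Iwasawa periods\\ of a filtered $\varphi$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Let $p$ be a prime number, possibly $2$, and let $E$ be a finite extension of $\Qp$, with ring
of integers $\cO$ and ramification index $e$. We consider a filtered $\varphi$-module $\DD$ over
$\Qp$ with coefficients in $E$. It consists of an $E$-vector space of dimension $d$, an
automorphism $\varphi$, and a decreasing filtration $\Fil^\bullet\DD$, whose jumps
$t_{H,1}\le\dots\le t_{H,d}=h$ we call the weights. Write $\Lambda=\cO[[x]]$,
$\Lambda_E=\Lambda[1/p]$, and let $\cH\subset E[[x]]$ be the ring of analytic functions on the
open unit disc. For $n\ge0$ put
$$\rho_n=p^{-1/(p^n(p-1))},\qquad \Big\|\sum a_ix^i\Big\|_n=\max_i|a_i|\rho_n^i .$$
Let $\cH_t$ be the space of $f\in\cH$ with $\|f\|_n=O(p^{nt})$. Thus $\cH_0=\Lambda_E$, and
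$\cH_t=0$ for $t<0$.

Choose a topological generator $u$ of $1+2p\Zp$ and an integer $N\ge0$. In \cite{PR},
Perrin-Riou studies the $\cH$-module $\bL_N(\DD)$ of those $g\in\cH\otimes\DD$ which satisfy
$$g(u^j\zeta-1)\in\Cp\otimes_E\varphi^{n+1}\Fil^j\DD$$
whenever $j\le h$, $n\ge N$ and $\zeta$ has order $p^n$. Fix a norm on $\DD$ and put
$|g|_n=\|p^{nh}\varphi^{-n}g\|_n$. The element $g$ has \emph{slope} $\le t$ if
$|g|_n=O(p^{nt})$. For a finite interval $I$ of $\ZZ$, we keep her notation
$$\Log_N^I=\prod_{j\in I}\prod_{n\ge N}\frac{\xi_n(u^{-j}(1+x)-1)}p,$$
where $\omega_n=(1+x)^{p^n}-1$, $\xi_n=\omega_n/\omega_{n-1}$ for $n\geq1$, and $\xi_0=px$.

Her main theorem produces $d$ independent elements of $\bL_N(\DD)$, the Iwasawa periods, from an
infinite product of polynomial matrices. For weakly admissible $\DD$ their slope is at most
$\delta=\lfloor\frac{k-1}{p-1}\rfloor$, where $k$ is $h-t_{H,1}$ or $h-t_{H,1}+1$. The
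description of the elements of slope $0$ requires $\delta=0$, so the filtration must have length
less than $p$. We remove both the loss $\delta$ and the admissibility hypothesis, and we obtain
the best possible slopes. Let $t_N(\DD)=\ord_p\det\varphi$ and $t_H(\DD)=\sum t_{H,i}$. Let
$\mu_1\le\dots\le\mu_d$ be the Harder--Narasimhan slopes of $\DD$ for the function
$(t_N-t_H)/\dim$ (see \S\ref{s:slopes}).

\begin{thmb}\label{main}
Let $\DD$ be any filtered $\varphi$-module of dimension $d$.
\begin{enumerate}
\item The explicit product of polynomial matrices \eqref{eq:Pn} gives a basis $(g_1,\dots,g_d)$
of $\bL_N(\DD)$ with the following property. There is a constant $C$ such that, for all
$f_1,\dots,f_d\in\cH$ and all $n\ge0$,
\begin{equation}\label{eq:orth}
C^{-1}\max_i p^{n\mu_i}\|f_i\|_n\le\Big|\sum_if_ig_i\Big|_n\le C\max_ip^{n\mu_i}\|f_i\|_n .
\end{equation}
\item For every real $t$, the elements of $\bL_N(\DD)$ of slope $\le t$ form the module
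$\bigoplus_i\cH_{t-\mu_i}\,g_i$. Moreover $\DD$ is weakly admissible if and only if
$t_N(\DD)=t_H(\DD)$ and $\bL_N(\DD)$ has a basis of slope $\le0$. In that case the $g_i$ are a
$\Lambda_E$-basis of the elements of slope $\le0$.
\item Suppose that $\DD$ is weakly admissible, with weights in $[-r,0]$, $r\ge1$ and $h=0$. In a
basis of a strongly divisible lattice, adapted to the filtration, the matrix of the $g_i$ can be
taken to be
$$\lim_{n\to\infty}\varphi^{n+1}\,Y(\omega_n)\,B_nB_{n-1}\cdots B_{n_0}\,T,\qquad
Y,\ B_n,\ T\in M_d(\cO[x]).$$
The matrix $Y$ has degree $\le r$. It is found by a number of operations on $\cO$-lattices which
is polynomial in $d,r,e$. The integer $n_0-N$, and the constant in \eqref{eq:orth} for
$n\ge n_0$, have explicit bounds depending only on $d,r,e$.
\item The elementary divisors of $\bL_N(\DD)$ in $\cH\otimes\DD$ are the
$\Log_N^{]t_{H,i},h]}$. Applied to a refinement with eigenvalues $\alpha_1,\dots,\alpha_d$, the
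construction gives a basis adapted to these divisors, whose $i$-th element has slope
$\le\max_{l\le i}(\ord_p\alpha_l-t_{H,l})$. If $\DD$ is weakly admissible, an adapted basis of
slope $\le 0$ exists if and only if the Newton and Hodge polygons of $\DD$ coincide.
\end{enumerate}
\end{thmb}

The arithmetic motivation is explained in \cite{PR}. Up to Euler factors, the regulator of a
crystalline representation takes its values in the part of slope $0$ of such a module. The
coordinates of a $p$-adic $L$-function in a basis of slope $0$ are therefore bounded power
series. Explicit bases were found in dimension $2$ by Pollack \cite{pollack} for $a_p=0$, by
Sprung \cite{sprung} for modular forms of weight $2$, and by Gajek-Leonard and Lei \cite{GLL} for
weight at most $p+1$. B\"uy\"ukboduk and Lei \cite{BL} treated filtrations of length one in
higher dimension.

For weakly admissible $\DD$ and odd $p$, the mere existence of a basis of slope $0$ can be
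extracted from the work of Lei, Loeffler and Zerbes \cite{LLZ10,LLZ11}, which starts from a basis
of the Wach module. The same is true of the elementary divisors (see also \cite{divelem}), and we
do not claim these two facts as new. What is added here is a construction from
$(\varphi,\Fil^\bullet)$ alone, in every dimension and for all weights, its uniform bounds, and
the structure theorem \eqref{eq:orth} for arbitrary $\DD$. That the $\mu_i$ should appear is
suggested by the work of Berger \cite{berger08} and Kisin \cite{kisin}, who relate them to
Kedlaya's slopes \cite{kedlaya} over the Robba ring.

The text has three parts. The first contains elementary estimates on power series. In the second,
we show that a semistable $\DD$ has an analogue of a strongly divisible lattice over
$\cO[x]/x^k$, for every large $k$. We use it to build the basis, and we then examine refinements
and dimension $2$. The third part completes the proof of Theorem~\ref{main}.

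The iteration of \S\ref{s:iter} is the cyclotomic version of the one used by Genestier and
Lafforgue \cite{GL} for Breuil--Kisin modules, which Caruso and Lubicz \cite{CL} turned into an
algorithm. The idea of bounding it by looking at large gaps between elementary divisors also
comes from \cite{GL}. The only result of $p$-adic Hodge theory that we use is Laffaille's theorem
on strongly divisible lattices. In general $Y$ is the output of a finite algorithm and is not
given by a closed formula. We have not tried to optimise the constants.

\section{Estimates in $\cH$}
\subsection{Norms and dominant terms}

The norm of a vector or a matrix is the maximum of the norms of its entries. For
$f\in\Lambda_E$, we write $\|f\|$ for the largest absolute value of a coefficient. We extend the
notation $\|\cdot\|_n$ to negative indices by putting $\rho_{-n}=p^{-n}\rho_0$ for $n>0$. All
these norms are multiplicative on scalar series.

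Let $\sigma$ be the substitution $x\mapsto(1+x)^p-1$, and let $\xi=\xi_1=\sigma(x)/x$. Then
$\omega_n=\sigma^n(x)$ and $\xi_n=\sigma^{n-1}(\xi)$ for $n\geq1$. The map $z\mapsto(1+z)^p-1$
sends the closed disc of radius $\rho_{n+1}$ onto that of radius $\rho_n$, so
$$\|\sigma f\|_{n+1}=\|f\|_n\qquad(n\in\ZZ).$$
Put $f^{(j)}=f(u^{-j}(1+x)-1)$. For $n\ge0$ we have $\|f^{(j)}\|_n=\|f\|_n$,
$\|\omega_n\|_n=\rho_0$, and $\|\xi_l/p\|_n=1$ for $l>n$. It follows that
\begin{equation}\label{eq:log}
\|\Log_N^I\|_n\asymp p^{n\,\#I},
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

Let $f=\sum a_ix^i$ be a nonzero polynomial with scalar or vector coefficients. Let $i_n(f)$ be
the least $i$ with $|a_i|\rho_n^i=\|f\|_n$, and let $c_n(f)=|a_{i_n(f)}|$. Neither quantity
changes if we add to $f$ a polynomial of smaller norm $\|\cdot\|_n$, or if we apply an invertible
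matrix over $\cO$. On scalar polynomials, $i_n$ is additive and $c_n$ is multiplicative. The
index $i_n(f)$ is nondecreasing in $n$, whence
$$|f(0)|\le c_0(f)\le c_1(f)\le\cdots.$$
For $n\geq0$ we have $\rho_{n+1}=\rho_n^{1/p}$, so the term of index $i_n(f)$ shows that
\begin{equation}\label{eq:root}
c_n(f)\ge1\quad\Longrightarrow\quad\|f\|_{n+1}\ge\|f\|_n^{1/p}.
\end{equation}
Finally, for $n\ge1$ the polynomial $\xi_n$ is Eisenstein over $\Zp$, which gives
\begin{equation}\label{eq:xi}
c_{n-1}(\xi_n/p)=\|\xi_n/p\|_{n-1}=1,\qquad c_n(\xi_n)=1,\qquad\|\xi_n\|_n=p^{-1/p}.
\end{equation}

\subsection{Vectors of almost constant direction}

The next proposition is the source of the uniformity in Theorem~\ref{main}: its conclusion does
not deteriorate when $m$ grows.

\begin{prop}\label{key}
Let $\Psi=U\diag(p^{-R_1},\dots,p^{-R_\nu})$, with $U\in\GL_\nu(\cO)$ and integers
$0\le R_j\le R$. Let $y_0,\dots,y_m\in E[x]^\nu$ satisfy $y_{n-1}=\Psi y_n$ and $\|y_0(0)\|=1$.
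Assume that, for $1\le n\le m$,
\begin{enumerate}
\item the $j$-th coordinate $y_{n,j}$ of $y_n$ is divisible by $\xi_n^{R_j}$ for every $j$;
\item there are $h_n\in E[x]$ and $v_n\in E^\nu$ with $\|y_n-h_nv_n\|_n<\rho_0^R$.
\end{enumerate}
Then $\|y_m\|\ge1$.
\end{prop}
\begin{proof}
We show by induction that $c_n(y_n)\ge1$ and $\|y_n\|_n\ge\rho_0^R$. For $n=0$ this follows from
$\|y_0(0)\|=1$. Assume it for $n-1$. The vector $U^{-1}y_{n-1}$ has coordinates
$p^{-R_j}y_{n,j}$. Choose $j$ such that this coordinate has the same norm $\|\cdot\|_{n-1}$ and
the same index $i_{n-1}$ as the whole vector, and write $y_{n,j}=\xi_n^{R_j}f$. By \eqref{eq:xi},
$$c_{n-1}(f)=c_{n-1}(y_{n-1})\ge1,\qquad\|f\|_{n-1}=\|y_{n-1}\|_{n-1}\ge\rho_0^R .$$
Using \eqref{eq:root} and \eqref{eq:xi}, we obtain
$$c_n(y_{n,j})=c_n(f)\ge1,\qquad
\|y_n\|_n\ge\|y_{n,j}\|_n\ge(\rho_0/p)^{R/p}=\rho_0^R .$$
Both $y_{n,j}$ and $y_n$ are thus larger than the error in hypothesis 2. Hence
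$i_n(y_{n,j})=i_n(h_n)=i_n(y_n)$, and so $c_n(y_n)\ge c_n(y_{n,j})\ge1$. This completes the
induction, and $\|y_m\|\ge c_m(y_m)\geq1$.
\end{proof}

\subsection{Saturated submodules of $\Lambda^d$}

\begin{lem}\label{sat}
Let $Q\in\cO[x]$ have unit leading coefficient and all its roots in the open unit disc. Let $\cK$
be a submodule of $E[x]^d$ containing $QE[x]^d$, and let $\chi$ be the characteristic polynomial
of $x$ on $E[x]^d/\cK$. Then $\Lambda^d\cap\Lambda_E\cK=A\Lambda^d$ for some
$A\in M_d(\cO[x])$ of degree $\le\deg Q$. One has $QA^{-1}\in M_d(\Lambda)$ and
$\det A\in\chi\Lambda^\times$.
\end{lem}
\begin{proof}
The module $\Lambda^d\cap\Lambda_E\cK$ is the kernel of
$\Lambda^d\to(\cO[x]/Q)^d\to E[x]^d/\cK$. The image is an $\cO$-lattice in the target. It has no
$p$-torsion, so its projective dimension over the regular local ring $\Lambda$ is at most $1$.
The kernel is therefore free of rank $d$, and the determinant of a basis generates the
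characteristic ideal $(\chi)$ of the image. The kernel contains $Q\Lambda^d$. By Nakayama's
lemma, a basis remains a basis when its entries are replaced by their remainders modulo $xQ$.
\end{proof}

Finding $A$ is thus a problem of linear algebra in $(\cO[x]/xQ)^d$, which has finite rank over
$\cO$.

\section{Lattices and periods attached to a filtered $\varphi$-module}
\subsection{Slopes of a filtered $\varphi$-module}\label{s:slopes}

Put $\mu(\DD)=(t_N(\DD)-t_H(\DD))/d$. Subspaces stable under $\varphi$, and their quotients,
carry the induced filtrations. The module $\DD$ is \emph{semistable} if $\mu(\DD')\ge\mu(\DD)$
for every nonzero $\varphi$-stable subspace $\DD'$. It is \emph{weakly admissible} if moreover
$\mu(\DD)=0$. Every $\DD$ has a unique flag of $\varphi$-stable subspaces whose successive
quotients are semistable of strictly increasing slopes, the \emph{Harder--Narasimhan flag} (see
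for instance \cite[\S2]{hellmann}). The numbers $\mu_1\le\dots\le\mu_d$ are these slopes, each
repeated according to the dimension of its quotient. We denote by $t_{N,1}\le\dots\le t_{N,d}$
the valuations of the eigenvalues of $\varphi$. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:CH}
\|\varphi^n\|=O(p^{-nt_{N,1}})\qquad(n\geq0).
\end{equation}

Replacing $\varphi$ by $p^{-h}\varphi$, $\Fil^j$ by $\Fil^{j+h}$ and $g$ by $g^{(-h)}$ changes
neither the $\mu_i$ nor the norms $|g|_n$. From now on we therefore assume that $h=0$, and we fix
$r\ge1$ such that the weights lie in $[-r,0]$. Until the end of \S\ref{s:jets} only the second
condition is used, so the results there apply to the subquotients of $\DD$ as well.

A basis $\cB=(v_1,\dots,v_d)$ is \emph{adapted to the filtration} if there are integers
$r_i\in[0,r]$ such that each $\Fil^j\DD$ is spanned by the $v_i$ with $-r_i\ge j$. We impose no
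order on the $r_i$. Every lattice of $\DD$ has such a basis. Given $\cB$, we identify $\DD$ with
$E^d$ and write $\Phi$ for the matrix of $\varphi$.

For a lattice $M$ put $\theta(M)=\sum_jp^{-j}\varphi(M\cap\Fil^j\DD)$. The lattice is
\emph{strongly divisible} if $\theta(M)=M$. In an adapted basis of $M$ this means that
\begin{equation}\label{eq:sd}
\Phi=U\diag(p^{-r_1},\dots,p^{-r_d}),\qquad U\in\GL_d(\cO).
\end{equation}

\begin{thm}[Laffaille {\cite[Th\'eor\`eme 3.2]{laffaille}}]\label{laff}
A weakly admissible filtered $\varphi$-module contains a strongly divisible lattice.
\end{thm}

The reference covers $E=\Qp$, and the general case follows from it. Indeed, the
Harder--Narasimhan flag of $\DD$ viewed over $\Qp$ is stable under $E^\times$, so $\DD$ is weakly
admissible over $\Qp$. If $M$ is a strongly divisible $\Zp$-lattice, then $\theta(\cO M)$ is an
$\cO$-module containing $M$, hence containing $\cO M$. The two lattices have the same volume
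because $t_N=t_H$, so they are equal.

\subsection{Iteration of $\Lambda$-lattices}\label{s:iter}

Fix a basis adapted to the filtration and put $\Delta=\diag(\xi^{r_1},\dots,\xi^{r_d})$. The
module $\Delta\Lambda_E^d=\sum_{j\le0}\xi^{-j}\Lambda_E\otimes\Fil^j\DD$ does not depend on the
basis. We call $Z\in M_d(E[x])$ \emph{regular} if $\det Z(0)\neq0$. In that case $\sigma(Z)$ is
congruent to $Z(0)$ modulo $x\xi$, so it is invertible modulo every power of $x\xi$. Apply
Lemma~\ref{sat} to $\cK=\{f:\sigma(Z)f\in\Delta E[x]^d\}$. We get $A\in M_d(\cO[x])$ with
\begin{equation}\label{eq:mod}
\sigma(Z)A\Lambda^d=\sigma(Z)\Lambda^d\cap\Delta\Lambda_E^d,\qquad
\xi^rA^{-1}\in M_d(\Lambda),\qquad\det A\in\Lambda^\times\det\Delta .
\end{equation}
Such an $A$ will be called a \emph{modification matrix} for $Z$. The matrix
$Z'=\Phi\sigma(Z)A$ is again regular, and
\begin{equation}\label{eq:vol}
\ord_p\det Z'(0)=\ord_p\det Z(0)+d\,\mu(\DD).
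\end{equation}

Define $Z_0=1$ and $Z_{m+1}=\Phi\sigma(Z_m)H_m$, where $H_m$ is a modification matrix for $Z_m$.
The modules $\cN_m=Z_m\Lambda^d$ satisfy
\begin{equation}\label{eq:rec}
\cN_{m+1}=\varphi\big(\Lambda\sigma(\cN_m)\cap\Delta\Lambda_E^d\big).
\end{equation}
Put $W_m=Z_m(0)^{-1}Z_m$. The first half of the next proof is a standard argument in the theory
of Wach modules (compare \cite{berger04}).

\begin{lem}\label{W}
For all $m\ge0$ and $n\ge-2$, one has $\|W_m\|_n\le p^{r(n+2)}$.
\end{lem}
\begin{proof}
Let $a=1+p^2$, and let $\gamma$ be the substitution $x\mapsto(1+x)^a-1$. It commutes with
$\sigma$ and multiplies $\xi$ by a unit of $\Lambda$. By \eqref{eq:rec} it preserves every
$\cN_m$. Thus $\gamma(W_m)=W_mG$ with $G\in M_d(\Lambda)$ and $G(0)=1$. Write
$W_m=\sum w_ix^i$ and compare the coefficients of $x^i$. This gives
$\|(a^i-1)w_i\|\le\max_{l<i}\|w_l\|$. Since $\ord_p(a^i-1)=2+\ord_pi$, we get
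$\|w_i\|\le p^{2i}/|i!|\le\rho_{-2}^{-i}$, which is the case $n=-2$.

Next, $W_{m+1}=H_m(0)^{-1}\sigma(W_m)H_m$, and $\|H_m(0)^{-1}\|\le p^r$ by \eqref{eq:mod}. Hence
$\|W_{m+1}\|_{n+1}\le p^r\|W_m\|_n$. As $W_0=1$, induction on $n$ finishes the proof.
\end{proof}

\begin{thm}\label{bound}
If the basis spans a strongly divisible lattice, then $\|Z_m(0)^{\pm1}\|\le p^{3rd(d-1)}$ for
every $m$.
\end{thm}
\begin{proof}
Put $\lambda=3rd$, and define $s_l(m)$ by $\|\wedge^lZ_m(0)\|=p^{s_l(m)}$. By \eqref{eq:vol},
$s_0(m)=s_d(m)=0$. We prove that $s_l(m)\le\lambda l(d-l)$ for all $l$ and $m$. The theorem
consists of the cases $l=1$ and $l=d-1$.

Suppose that the inequality fails for some index $m_0$. Choose $(l,m)$ with $m\le m_0$ which
maximises $s_l(m)-\lambda l(d-l)$, and put $s=s_l(m)$. Then $0<l<d$ and $s>0$. The second
difference of $l(d-l)$ is $-2$, so maximality gives
$$s_{l-1}(m')+s_{l+1}(m')\le2s-2\lambda\qquad(0\le m'\le m).$$
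Let $a_1\ge\dots\ge a_d$ be the absolute values of the elementary divisors of $Z_{m'}(0)$. The
two largest ones for $\wedge^lZ_{m'}(0)$ are $a_1\cdots a_l$ and $a_1\cdots a_{l-1}a_{l+1}$.
Their product is $p^{s_{l-1}(m')+s_{l+1}(m')}$, so the second is at most $p^{s-\lambda}$.
Consequently
\begin{equation}\label{eq:rank1}
\wedge^lZ_{m'}(0)=(\text{a matrix of rank one})+(\text{a matrix of norm}\le p^{s-\lambda}).
\end{equation}

Choose a constant vector $v\in\wedge^lE^d$ with $\|v\|=p^{-s}$ and $\|(\wedge^lZ_m(0))v\|=1$. For
$0\le n\le m$ put $y_n=\wedge^l(\Phi^{-n}Z_m)\,v$. We apply Proposition~\ref{key} with
$\Psi=\wedge^l\Phi$ and $R=lr$. By \eqref{eq:sd}, $\Psi$ has the required form, with exponents
$R_I=\sum_{i\in I}r_i$ for the subsets $I$ of cardinality $l$. For $n\geq1$,
$$\Phi^{-n}Z_m=\sigma^n(Z_{m-n})\,\sigma^{n-1}(H_{m-n})\cdots\sigma(H_{m-2})H_{m-1}.$$
By \eqref{eq:mod}, the $i$-th row of this matrix is divisible by $\xi_n^{r_i}$. This gives
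hypothesis 1. The same formula shows that $y_n=(\wedge^lZ_{m-n}(0))\,z_n$, where $z_n$ is a
polynomial vector with
$$\|z_n\|_n\le\|\sigma^n(W_{m-n})\|_n^l\,\|v\|\le p^{2rl-s}$$
by Lemma~\ref{W}. By \eqref{eq:rank1}, $y_n$ is a polynomial multiple of a constant vector, up to
an error of norm at most $p^{2rl-\lambda}<p^{-rl}\le\rho_0^R$. This is hypothesis 2. We conclude
that $\|y_m\|\ge1$. But $Z_0=1$, so $\Phi^{-m}Z_m$ is integral and $\|y_m\|\le p^{-s}<1$. This is
a contradiction.
\end{proof}

\begin{cor}\label{boundss}
Let $\DD$ be semistable of slope $\mu$, with any basis adapted to the filtration. There is an
integer $b\geq0$ such that, for all $m$,
$$\|Z_m(0)\|\le p^{b-m\mu},\qquad\|Z_m(0)^{-1}\|\le p^{b+m\mu}.$$
\end{cor}
\begin{proof}
The recursion \eqref{eq:rec} commutes with finite extensions of $E$. Semistability is preserved
by a Galois extension, because the Harder--Narasimhan flag is unique and so descends. We may
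therefore assume that $\mu=\ord_p\beta$ with $\beta\in E$. Replacing $\varphi$ by
$\beta^{-1}\varphi$ replaces $\cN_m$ by $\beta^{-m}\cN_m$, so we may also assume that $\mu=0$.

Take a strongly divisible lattice $M'$ and an integer $a$ with
$p^aM'\subset\cO^d\subset p^{-a}M'$. Let $\cN'_m$ be the sequence starting from
$\Lambda\otimes M'$. The recursion preserves inclusions and commutes with homotheties, so
$p^a\cN'_m\subset\cN_m\subset p^{-a}\cN'_m$. Evaluate at $0$ and apply Theorem~\ref{bound}. One
can take $b=2a+3rd(d-1)$.
\end{proof}

\subsection{Strongly divisible lattices of higher order}\label{s:jets}

\begin{defn}
Let $K\ge r$. A \emph{lattice of order $K$} is an $\cO[x]$-submodule $\cM$ of $E[x]^d$ which
contains $x^KE[x]^d$ and whose image in $(E[x]/x^K)^d$ is an $\cO$-lattice. We put
$$\sigma^*\cM=\bigoplus_{i=0}^{p-1}x^i\sigma(\cM),\qquad
\Theta\cM=\varphi\big(\sigma^*\cM\cap\Delta E[x]^d\big)+x^KE[x]^d .$$
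For regular $Z$ we write $\lat ZK=Z\cO[x]^d+x^KE[x]^d$.
\end{defn}

The elements $1,x,\dots,x^{p-1}$ form a basis of $\cO[x]$ over $\sigma(\cO[x])$, so $\sigma^*\cM$
is the $\cO[x]$-module generated by $\sigma(\cM)$. It is an $\cO$-lattice modulo
$x^K\xi^KE[x]^d$, and $\xi^r\sigma^*\cM\subset\Delta E[x]^d$. Hence $\Theta\cM$ is again a
lattice of order $K$. The operator $\Theta$ preserves inclusions and commutes with homotheties.
Since $K\ge r$, we have $x^K\xi^KE[x]^d\subset\Delta E[x]^d$, and \eqref{eq:mod} gives
\begin{equation}\label{eq:ThetaZ}
\Theta\lat ZK=\lat{\Phi\sigma(Z)A}K
\end{equation}
for any modification matrix $A$ of $Z$.

For $a\ge0$ and $k\ge r$ with $a+k\le K$, we define a lattice of order $k$ by
$$\cM(a,k)=\{g\in E[x]^d:x^ag\in\cM\}+x^kE[x]^d .$$
For $0\le a<K$, we also put $\mathrm{gr}_a\cM=\{g(0):x^ag\in\cM\}$. These form an increasing
sequence of $\cO$-lattices of $\DD$.

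\begin{lem}\label{window}
\begin{enumerate}
\item One has $(\Theta\cM)(a,k)\subset\Theta(\cM(a,k))$.
\item If $\mathrm{gr}_a\cM=\mathrm{gr}_{a+k-1}\cM$, then $\cM(a,k)=\lat Yk$ for a regular $Y$ of
degree $<k$ with $Y(0)\cO^d=\mathrm{gr}_a\cM$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $x^ag\equiv\varphi(y)\bmod x^K$, with $y\in\sigma^*\cM\cap\Delta E[x]^d$. Then
$y=x^az$ with $z\in\Delta E[x]^d$, and $g\equiv\varphi(z)\bmod x^k$. Write
$z=\sum_{i<p}x^i\sigma(z_i)$. The element $\xi^ay=\sum_ix^i\sigma(x^az_i)$ lies in $\sigma^*\cM$,
so $x^az_i\in\cM$ for each $i$. Thus $z\in\sigma^*(\cM(a,k))$, which proves 1.

For 2, choose vectors $y_1,\dots,y_d$ with $x^ay_i\in\cM$ whose values at $0$ form a basis of
$\mathrm{gr}_a\cM$. Suppose that $x^ag\in\cM$ and that $x^l$ divides $g$, with $l<k$. The
coefficient of $x^l$ in $g$ lies in $\mathrm{gr}_{a+l}\cM=\mathrm{gr}_a\cM$, so it can be removed
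by subtracting an $\cO$-combination of the $x^ly_i$. Hence the $y_i$ generate $\cM(a,k)$ modulo
$x^k$. We take their truncations as the columns of $Y$.
\end{proof}

\begin{thm}\label{fixed}
Let $\DD$ be semistable of slope $\mu$, and let $k\ge r$. Let $q\ge1$ and $\alpha\in E$ satisfy
$\ord_p\alpha=q\mu$. There is a regular matrix $Y$ of degree $<k$ such that
$$\Theta^q\lat Yk=\alpha\lat Yk .$$
More precisely, take $b$ as in Corollary~\ref{boundss}, and choose $K$ so large that
\begin{equation}\label{eq:tau}
K\ge k(ed\tau+1),\qquad\text{where }\ \tau=2b+1+r\big(\lceil\log K/\log p\rceil+2\big).
\end{equation}
The sequence
$$\cM_0=\lat1K,\qquad\cM_{i+1}=\cM_i\cap\alpha^{-1}\Theta^q\cM_i$$
is constant for $i\ge Ked\tau$. If $\cM$ is its final value, one of the $\cM(a,k)$ is a lattice
$\lat Yk$ as above, with $\|Y\|\le1$ and $\|Y(0)^{-1}\|\le p^\tau$.
\end{thm}
\begin{proof}
Put $\Theta'=\alpha^{-1}\Theta^q$. By \eqref{eq:ThetaZ},
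$(\Theta')^m\cM_0=\lat{\alpha^{-m}Z_{mq}}K$. The matrix $\alpha^{-m}Z_{mq}(0)$ and its inverse
have norm at most $p^b$. Let $n=\lceil\log K/\log p\rceil$. For $i<K$ we have
$\rho_n^{-i}\le p$, so by Lemma~\ref{W} the coefficients of $W_{mq}$ of degree $<K$ have norm at
most $p^{1+r(n+2)}$. Therefore $p^{\tau-b}(\Theta')^m\cM_0\subset\cM_0$ for all $m$. By induction
on $i$,
$$p^{\tau-b}(\Theta')^m\cM_0\subset\cM_i\qquad\text{for all }m\ge i .$$
Taking values at $0$, we obtain
\begin{equation}\label{eq:chain}
p^\tau\cO^d\subset\mathrm{gr}_0\cM_i\subset\dots\subset\mathrm{gr}_{K-1}\cM_i\subset\cO^d .
\end{equation}
The length of $\cM_0/\cM_i$ is thus at most $Ked\tau$. The sequence is constant as soon as two
consecutive terms agree, so it is constant for $i\ge Ked\tau$. Its final value satisfies
$\cM\subset\Theta'\cM$.

The chain \eqref{eq:chain} has at most $ed\tau$ strict inclusions. By \eqref{eq:tau}, there is
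$a\le K-k$ with $\mathrm{gr}_a\cM=\mathrm{gr}_{a+k-1}\cM$. Lemma~\ref{window} gives
$\cM(a,k)=\lat Yk$ and $\lat Yk\subset\Theta'\lat Yk$. The bounds on $Y$ follow from
$\cM\subset\cM_0$ and \eqref{eq:chain}.

By \eqref{eq:ThetaZ} and \eqref{eq:vol}, $\Theta'\lat Yk=\lat{Y'}k$ with
$|\det Y'(0)|=|\det Y(0)|$. Write $Y\equiv Y'V\bmod x^k$ with $V\in M_d(\cO[x])$. Then
$\det V(0)$ is a unit, so the inclusion is an equality.
\end{proof}

One can always take $q\le d$. For weakly admissible $\DD$ we take $q=1$ and $\alpha=1$.

\begin{rem}
Suppose that \eqref{eq:sd} holds and that $k\le p-1$. Then $Y=1$ is a solution, because
$\Phi\Delta=U\diag((\xi/p)^{r_i})$ and $\xi/p$ is congruent to a unit of $\Lambda$ modulo
$x^{p-1}$. This is the range $\delta=0$ of \cite{PR}.
\end{rem}

\begin{cor}\label{gauge}
Under the hypotheses of Theorem~\ref{fixed}, there are $q$-periodic sequences of regular matrices
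$Y_n$, of modification matrices $A_n^\circ$ for $Y_n$, and of scalars $\beta_n$ with
$|\beta_1\cdots\beta_q|=p^{q\mu}$, such that $A_n=\beta_nA_n^\circ$ satisfies
\begin{equation}\label{eq:gauge}
\Phi\sigma(Y_n)A_n\equiv Y_{n-1}\bmod x^k\qquad(n\in\ZZ).
\end{equation}
\end{cor}
\begin{proof}
Put $Y_q=Y$. For $n=q,\dots,2$, choose $A_n^\circ$ and put $\beta_n=1$,
$Y_{n-1}=\Phi\sigma(Y_n)A_n^\circ$. For any choice of $A_1^\circ$ we have
$\lat{\Phi\sigma(Y_1)A_1^\circ}k=\alpha\lat Yk$. After multiplying $A_1^\circ$ on the right by a
polynomial matrix of $\GL_d(\Lambda)$, we get $\Phi\sigma(Y_1)A_1^\circ\equiv\alpha Y\bmod x^k$.
Take $\beta_1=\alpha^{-1}$ and extend by periodicity.
\end{proof}

\subsection{Construction of a basis of $\bL_N(\DD)$}\label{s:basis}

Now $\DD$ is arbitrary. Fix a flag $0=\DD_0\subset\dots\subset\DD_s=\DD$ of $\varphi$-stable
subspaces with semistable quotients, whose slopes may come in any order. Choose a basis
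$\cB=(v_1,\dots,v_d)$ adapted to the filtration, such that each $\DD_a$ is spanned by an initial
segment of $\cB$. This is possible because two filtrations of a vector space can be split
simultaneously. The matrix $\Phi$ is then block upper triangular, and $\cB$ induces an adapted
basis of each quotient.

Let $\lambda_i$ be the slope of the quotient to which $v_i$ belongs, and put
$\lambda_i^*=\max_{l\le i}\lambda_l$. Choose an integer $k$ with
\begin{equation}\label{eq:k}
k\ge r,\qquad k>\lambda_d^*-t_{N,1}.
\end{equation}
Put
$$\Omega_n=\prod_{-k<j\le0}\omega_n^{(j)},\qquad
\Delta_n=\diag\Big(\prod_{-r_i<j\le0}\xi_n^{(j)}\Big)_i,\qquad
G_N=\prod_{i=1}^d\Log_N^{]-r_i,0]}.$$
The points $u^j\zeta-1$ are pairwise distinct, so the definition of $\bL_N(\DD)$ reads
\begin{equation}\label{eq:L}
\bL_N(\DD)=\{g\in\cH^d:\ \Phi^{-n-1}g\in\Delta_n\cH^d\ \text{ for all }n\ge N\}.
\end{equation}
The following determinant criterion is the one used in \cite[\S3]{PR}.

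\begin{lem}\label{det}
The determinant of $d$ elements of $\bL_N(\DD)$ is divisible by $G_N$. If the quotient is a unit
of $\cH$, these elements form a basis.
\end{lem}
\begin{proof}
By \eqref{eq:L}, the determinant is divisible by $\det\Delta_n$ for each $n\ge N$. These
polynomials are pairwise coprime, and together they have the same zeros as $G_N$, with
multiplicities. This proves the first assertion. The second follows from it by Cramer's rule.
\end{proof}

Apply Corollary~\ref{gauge} to each quotient $\DD_a/\DD_{a-1}$, and assemble the results into
block diagonal matrices $Y_n$ and $A_n$. These take finitely many values. By \eqref{eq:mod},
$\sigma(Y_n)A_n=\Delta S_n$ with $S_n$ polynomial and block diagonal. The congruence
\eqref{eq:gauge} now holds only on the diagonal blocks. We shall correct the other blocks, and at
the same time spread the multiple zeros of $x^k$ and $\xi^k$ into simple ones.

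For $w\in1+p\Zp$ put $x_j=w^{-j}(1+x)-1$ and
$$\Omega[w]=\prod_{-k<j\le0}x_j,\qquad Q[w]=\prod_{-k<j\le0}\xi(x_j),\qquad
\Delta[w]=\diag\Big(\prod_{-r_i<j\le0}\xi(x_j)\Big)_i .$$
For $w=1$ these are $x^k$, $\xi^k$ and $\Delta$. For $w=u^{p^{n-1}}$ we have
$\sigma^{n-1}(\Omega[w])=\Omega_{n-1}$ and $\sigma^{n-1}(\Delta[w])=\Delta_n$.

\begin{prop}\label{Bn}
There is $n_0\ge\max(N,1)$ with the following properties. For $n\ge n_0$ and $w=u^{p^{n-1}}$, the
linear system
\begin{equation}\label{eq:system}
\sigma(Y_n)(A_n+R_n)\equiv
\begin{cases}\Phi^{-1}Y_{n-1}&\bmod\ \Omega[w],\\ \Delta[w]S_n&\bmod\ Q[w]\end{cases}
\end{equation}
has a unique solution $R_n\in M_d(E[x])$ of degree $<pk$. The matrices
$B_n=\sigma^{n-1}(A_n+R_n)$ are block upper triangular, their norms $\|B_n\|$ are bounded, and:
\begin{enumerate}
\item $\sigma^n(Y_n)B_n\equiv\Phi^{-1}\sigma^{n-1}(Y_{n-1})\bmod\Omega_{n-1}$;
\item $\sigma^n(Y_n)B_n\in\Delta_nM_d(E[x])$;
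\item $\det B_n\in\Lambda_E^\times\det\Delta_n$;
\item the $i$-th column of $\Pi_n=B_n\cdots B_{n_0}$ has norm $O(p^{n\lambda_i^*})$ for
$\|\cdot\|$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\ell_w$ send a matrix $R$ of degree $<pk$ to the remainders of $\sigma(Y_n)R$ modulo
$\Omega[w]$ and modulo $Q[w]$. This is a linear map between two fixed spaces of the same finite
dimension, and it depends continuously on $w$. It is bijective for $w=1$, by the Chinese
remainder theorem and because $\sigma(Y_n)$ is invertible modulo $x^k\xi^k$. So it is bijective,
with bounded inverse, for $w$ near $1$. The system \eqref{eq:system} says that $\ell_w(R_n)$ is
the pair of remainders of
\begin{equation}\label{eq:rhs}
\Phi^{-1}Y_{n-1}-\sigma(Y_n)A_n\qquad\text{and}\qquad(\Delta[w]-\Delta)S_n .
\end{equation}
Since $u^{p^{n-1}}\to1$ and the data take finitely many values, $R_n$ exists, is unique and is
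bounded for large $n$.

The map $\ell_w$ acts on each block separately. The matrices \eqref{eq:rhs} are block upper
triangular, and for $w=1$ their diagonal blocks have zero remainders. Hence $R_n$ is block upper
triangular and its diagonal blocks tend to $0$. We choose $n_0$ so that, in addition, for
$n\ge n_0$ each diagonal block of $A_n+R_n$ has the form $\beta_n(A_n^\circ+R^\circ)$ with
$\|R^\circ\|<1$.

Assertions 1 and 2 follow by applying $\sigma^{n-1}$ to \eqref{eq:system}, since the entries of
$\Delta[w]$ divide $Q[w]$.

As $\ell_w$ is surjective, $\sigma(Y_n)$ is invertible modulo $Q[w]$. So $\det\Delta[w]$ divides
$\det(A_n+R_n)$. By \eqref{eq:mod} and the choice of $n_0$, the Weierstrass degree of
$\det(A_n+R_n)$ is $\deg\det\Delta$. This is already the number of zeros of $\det\Delta[w]$ in
the open unit disc. The quotient is therefore a unit of $\Lambda_E$, which gives 3.

The block $(a,a')$ of $\Pi_n$ is a sum of products of blocks of the $B_l$, taken along
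nondecreasing sequences of indices going from $a$ to $a'$. Such a product contains at most $s-1$
off-diagonal blocks, which are bounded, and at most $s$ runs of diagonal blocks. By
Corollary~\ref{gauge}, a run of length $l$ in a quotient of slope $\mu$ has norm $O(p^{l\mu})$.
Assertion 4 follows by the ultrametric inequality.
\end{proof}

Let $\cK$ be the module of $f\in E[x]^d$ such that
$$\Phi^{n_0-n-1}\sigma^{n_0-1}(Y_{n_0-1})f\in\Delta_nE[x]^d\qquad\text{for }N\le n<n_0 .$$
It contains $\Omega_{n_0-1}E[x]^d$. Let $T$ be its Hermite basis, so that $T$ is upper triangular
and $\cK=TE[x]^d$. With the convention $\Pi_{n_0-1}=1$, we put
\begin{equation}\label{eq:Pn}
P_n=\Phi^{n+1}\,Y_n(\omega_n)\,B_n\cdots B_{n_0}\quad(n\ge n_0-1),\qquad
\Per=\lim_{n\to\infty}P_nT .
\end{equation}

\begin{thm}\label{basis}
One has $P_{n+1}\equiv P_n\bmod\Omega_n$, and the sequence $P_n$ converges in $M_d(\cH)$. The
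matrix $\Per$ is block upper triangular, with determinant in $\Lambda_E^\times G_N$. Its columns
$g_1,\dots,g_d$ form a basis of $\bL_N(\DD)$, and $g_i$ has slope $\le\lambda_i^*$.
\end{thm}
\begin{proof}
By Proposition~\ref{Bn},
$$\sigma^n(Y_n)B_n-\Phi^{-1}\sigma^{n-1}(Y_{n-1})=\Omega_{n-1}X_n$$
with $X_n$ polynomial. The norms $\|X_n\|$ are bounded, because $\|\Omega_{n-1}\|=1$. For
$n>m\ge n_0-1$ we have
\begin{equation}\label{eq:diff}
\Phi^{-m-1}(P_n-P_{n-1})=\Omega_{n-1}\Phi^{n-m}X_n\Pi_{n-1},\qquad
\|\Omega_{n-1}\|_m=\rho_{m-n+1}^k\le p^{-k(n-m-1)} .
\end{equation}
This proves the congruence. By \eqref{eq:CH}, the $i$-th column of the matrix in \eqref{eq:diff}
has norm $\|\cdot\|_m$ at most
$$C\,p^{m\lambda_i^*}\,p^{-(n-m)(k+t_{N,1}-\lambda_i^*)},$$
with $C$ independent of $m$ and $n$. By \eqref{eq:k}, $P_n$ converges to some $P\in M_d(\cH)$.
The $i$-th column of $\Phi^{-m-1}P_m=\sigma^m(Y_m)\Pi_m$ is also $O(p^{m\lambda_i^*})$. Hence the
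$i$-th column of $P$ has slope $\le\lambda_i^*$.

We have $P\equiv P_n\bmod\Omega_n$, and the entries of $\Delta_n$ divide $\Omega_n$. By
Proposition~\ref{Bn}(2), the columns of $P$ lie in $\bL_{n_0}(\DD)$. So $\det P=FG_{n_0}$ with
$F\in\cH$, by Lemma~\ref{det}. Let us show that $F$ is a unit. Write
$$\det P_n=F_n\prod_{l=n_0}^np^{-\sum_i r_i}\det\Delta_l .$$
The product on the right tends to $G_{n_0}$ and the norms are multiplicative, so $F_n\to F$. By
Proposition~\ref{Bn}(3), $F_n$ is $\sigma^n(\det Y_n)$ times a unit of $\Lambda_E$. For fixed $m$
and large $n$,
$$\|\sigma^n(\det Y_n)\|_m=\|\det Y_n\|_{m-n}=|\det Y_n(0)|,$$
so that $\|F_n\|_m=|F_n(0)|$. In the limit, $\|F\|_m=|F(0)|$ for every $m$. Moreover $F(0)\ne0$,
since $P(0)=\Phi^{n_0}Y_{n_0-1}(0)$. Thus $F\in F(0)(1+x\Lambda)$, and Lemma~\ref{det} gives
$\bL_{n_0}(\DD)=P\cH^d$.

It remains to impose the conditions \eqref{eq:L} for $N\le n<n_0$. Since
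$P\equiv P_{n_0-1}\bmod\Omega_{n_0-1}$, an element $Pf$ satisfies them exactly when
$f\in\cK+\Omega_{n_0-1}\cH^d=T\cH^d$. So $\bL_N(\DD)=PT\cH^d$. The matrix $P$ is invertible
modulo $\Omega_{n_0-1}$, whence
$$E[x]^d/\cK\simeq\bigoplus_{N\le n<n_0}E[x]^d/\Delta_nE[x]^d .$$
Therefore $\det T$ is a constant multiple of $G_N/G_{n_0}$. Finally, $T$ is polynomial and upper
triangular, and $\lambda_i^*$ is nondecreasing in $i$. So multiplication by $T$ preserves the
shape of $P$ and the bounds on the slopes.
\end{proof}

\subsection{Construction attached to a strongly divisible lattice}

Suppose that $\DD$ is weakly admissible and that $\cB$ spans a strongly divisible lattice. Then
$\|\Phi\|\le p^r$ and $\|\Phi^{-1}\|\le1$. We use the trivial flag, with
$$q=1,\qquad\alpha=1,\qquad k=r+1,\qquad b=3rd(d-1).$$
Take the least $K$ allowed by \eqref{eq:tau}. Both $K$ and $\tau$ are then bounded by polynomials
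in $d,r,e$, independently of $p$. There is a single matrix $Y=Y_n$, given by
Theorem~\ref{fixed}, and a single matrix $A=A_n$.

\begin{prop}\label{effective}
One can take $n_0=\max(N,\,k(\tau+2)+1)$, and then $B_n\in M_d(\cO[x])$. Replace $T$ by a
polynomial basis of $\Lambda^d\cap\Lambda_E\cK$. Then, for all $m\ge n_0$ and all $f\in\cH^d$,
$$p^{-d(\tau+2r)}\|f\|_m\le\|\Phi^{-m-1}\Per\,f\|_m\le p^r\|f\|_m .$$
\end{prop}
\begin{proof}
We have $\|Y\|\le1$ and $\|Y(0)^{-1}\|\le p^\tau$, so the inverse of $Y$ modulo $x^k$ has norm at
most $p^{k\tau}$. Also $p\in(x,\xi)$, so $p^{2k}\in(x^k,\xi^k)$ in $\cO[x]$. Hence
$\|\ell_1^{-1}\|\le p^{k(\tau+2)}$. The polynomials $\Omega[w]$, $Q[w]$, $\Delta[w]$ are
congruent modulo $w-1$ to their values at $w=1$, and the matrices \eqref{eq:rhs} are integral. So
$\ell_w-\ell_1$ and the remainders of \eqref{eq:rhs} have norm at most $|w-1|\le p^{-n}$. For
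$n>k(\tau+2)$, it follows that $\ell_w$ is bijective and that $\|R_n\|<1$. These were the two
conditions on $n_0$. They also show that $B_n$ is integral and that
$\det B_n\in\Lambda^\times\det\Delta_n$.

The new matrix $T$ exists by Lemma~\ref{sat}, and it differs from the old one by an element of
$\GL_d(\Lambda_E)$. The matrices $Y$, $X_n$, $\Pi_n$ and $T$ are integral, so \eqref{eq:diff}
gives $\|\Phi^{-m-1}\Per\|_m\le p^r$.

For the lower bound, note that $\det(\Pi_mT)$ divides
$\prod_i\prod_{-r_i<j\le0}\omega_m^{(j)}$ in $\Lambda$. Its norm $\|\cdot\|_m$ is therefore at
least $p^{-dr}$. For $l>m$ we have $\|\det(\Phi B_l)\|_m=1$. Finally
$\|\sigma^n(\det Y)\|_m\ge|\det Y(0)|\ge p^{-d\tau}$. Multiplying these bounds and letting
$n\to\infty$, we get $\|\det(\Phi^{-m-1}\Per)\|_m\ge p^{-d(\tau+r)}$. Cramer's rule gives the
result.
\end{proof}

\subsection{Construction attached to a refinement}

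A basis $(g_i)$ of $\bL_N(\DD)$ is \emph{adapted to the elementary divisors} if the elements
$g_i/\Log_N^{]t_{H,i},0]}$ form a basis of $\cH\otimes\DD$. By a \emph{refinement} we mean a
non-critical one, as in \cite{PR}: a complete $\varphi$-stable flag $(\DD_i)$ such that
$\DD_i/\DD_{i-1}$ has weight $t_{H,i}$. We write $\alpha_i$ for the eigenvalue of $\varphi$ on
this quotient.

\begin{thm}\label{refinement}
Suppose that each quotient of the flag of \S\ref{s:basis} has a single weight, and that these
weights are nondecreasing. Then the basis of Theorem~\ref{basis} is adapted to the elementary
divisors. In particular, a refinement gives an adapted basis in which $g_i$ has slope
$\le\max_{l\le i}(\ord_p\alpha_l-t_{H,l})$.
\end{thm}
\begin{proof}
Here $r_i=-t_{H,i}$. Let $\DD_a$ be the first step of the flag which contains $v_i$. Then
$g_i\in\cH\otimes\DD_a$, and $\DD_a\cap\varphi^{n+1}\Fil^j\DD=0$ for $j>t_{H,i}$. So $g_i$
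vanishes at every zero of $\Log_N^{]t_{H,i},0]}$, and these zeros are simple. The quotients have
determinant $\det\Per/G_N$, which is a unit. For a refinement,
$\lambda_l=\ord_p\alpha_l-t_{H,l}$.
\end{proof}

For comparison, the bound obtained in \cite{PR} is
$\delta+\max_{i\le l}(\ord_p\alpha_l-t_{H,i})$, and adaptedness is proved there when $\delta=0$.

\subsection{Example in dimension 2}

Take $r_1=r$, $r_2=0$ and $\Phi=\smallmat{p^{-r}a_p&1\\-p^{-r}\iota&0}$, with $a_p\in E$ and
$\iota\in\cO^\times$. If $a_p\in\cO$, the lattice $\cO^2$ is strongly divisible and
Proposition~\ref{effective} applies for every $r$. If $\ord_pa_p<0$, the eigenline of valuation
$\ord_pa_p-r$ has weight $-r$. In that case $(\mu_1,\mu_2)=(\ord_pa_p,-\ord_pa_p)$.

For $a_p=0$, a solution of \eqref{eq:gauge} is
$$Y\equiv\diag\Big(\prod_{n\ge1}(\xi_{2n}/p)^r,\ \prod_{n\ge1}(\xi_{2n-1}/p)^r\Big)\bmod x^k,
\qquad A=\smallmat{0&-\iota^{-1}\xi^r\\1&0}.$$
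One recognises the half-logarithms of \cite{pollack} and \cite{BLZ}.

This example also shows that the construction of \cite{PR} has to be modified for large weights.
Let $p$ be odd, $a_p=0$, and $k=r>p$ with $p\nmid r$. The determinant of the periods of \cite{PR}
is, up to a unit, a product over $n$ of the polynomials
$p^{-r}\det\Delta_n\cdot\sigma^{n-1}(V_n)$. Here $V_n$ is the inverse of $p^{-r}Q[w]$ modulo
$\Omega[w]$, of degree $<r$, with $w=u^{p^{n-1}}$. As $n\to\infty$, $V_n$ tends to the truncation
of $(\xi/p)^{-r}$. This has constant term $1$, and its coefficient of $x^{p-1}$ lies in
$-r/p+\Zp$. So $V_n$ has a zero in the open unit disc for all large $n$. The determinant then has
zeros beyond those of $G_N$, and these periods do not generate $\bL_N(\DD)$.

\section{Consequences}

\begin{thm}\label{orth}
Apply the construction of \S\ref{s:basis} to the Harder--Narasimhan flag. The resulting basis
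satisfies \eqref{eq:orth}.
\end{thm}
\begin{proof}
For this flag $\lambda_i^*=\lambda_i=\mu_i$. Theorem~\ref{basis} gives
$|g_i|_n=O(p^{n\mu_i})$, which implies the upper bound. By \eqref{eq:log},
$$\|\det(\Phi^{-n}\Per)\|_n\asymp p^{n(t_N(\DD)-t_H(\DD))}=p^{n(\mu_1+\dots+\mu_d)} .$$
If $g=\sum f_ig_i$, Cramer's rule gives
$$\|f_i\|_n\,\|\det(\Phi^{-n}\Per)\|_n\le|g|_n\prod_{l\ne i}|g_l|_n .$$
Hence $p^{n\mu_i}\|f_i\|_n\le C|g|_n$, with $C$ independent of $n$ and $g$.
\end{proof}

\begin{cor}\label{slopes}
\begin{enumerate}
\item The elements of $\bL_N(\DD)$ of slope $\le t$ form the module
$\bigoplus_i\cH_{t-\mu_i}\,g_i$.
\item If $d$ elements of $\bL_N(\DD)$ are independent over $\cH$ and have slopes at most
$s_1\le\dots\le s_d$ respectively, then $s_i\ge\mu_i$ for every $i$.
\item $\DD$ is weakly admissible if and only if $t_N(\DD)=t_H(\DD)$ and $\bL_N(\DD)$ has a basis
of slope $\le0$.
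\end{enumerate}
\end{cor}
\begin{proof}
Assertion 1 is immediate from \eqref{eq:orth}. It shows that the elements of slope $\le t$ span
an $\cH$-module of rank $\#\{i:\mu_i\le t\}$, which gives 2. Thus a basis of slope $\le0$ exists
exactly when $\mu_d\le0$. When $\sum\mu_i=0$, this means that all the $\mu_i$ vanish, which gives
3.
\end{proof}

In particular, the choices made in the construction change $\Per$ only by a matrix whose entry
$(i,j)$ lies in $\cH_{\mu_j-\mu_i}$. For semistable $\DD$ this matrix is in $\GL_d(\Lambda_E)$.

\begin{prop}\label{divisors}
The elementary divisors of $\bL_N(\DD)$ in $\cH\otimes\DD$ are the $\Log_N^{]t_{H,i},0]}$, for
$1\le i\le d$.
\end{prop}
\begin{proof}
Matrices over $\cH$ have a Smith normal form (see \cite[\S4]{berger02}). The quotient
$\cH^d/\bL_N(\DD)$ is killed by $\Log_N^{]-r,0]}$, so the elementary divisors have only simple
zeros. Their product is $G_N$ up to a unit. Hence exactly $\#\{i:t_{H,i}<j\}$ of them vanish at a
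zero $u^j\zeta-1$ of $\Log_N^{]-r,0]}$. Since they divide one another, this determines them up to
units.
\end{proof}

\begin{thm}\label{ordinary}
Let $\DD$ be weakly admissible. Then $\bL_N(\DD)$ has a basis of slope $\le0$ adapted to the
elementary divisors if and only if $t_{N,i}=t_{H,i}$ for every $i$.
\end{thm}
\begin{proof}
Let $g_i=\Log_N^{]t_{H,i},0]}\epsilon_i$ be such a basis. By \eqref{eq:log},
$\|\varphi^{-n}\epsilon_i\|_n=O(p^{nt_{H,i}})$. For $1\le l\le d$, the vector
$v=\epsilon_1(0)\wedge\dots\wedge\epsilon_l(0)$ is nonzero. Applying \eqref{eq:CH} to
$\wedge^l\varphi$, we find
$$\|v\|\le\|\wedge^l\varphi^n\|\,\|(\wedge^l\varphi^{-n})v\|
=O\big(p^{\,n\sum_{i\le l}(t_{H,i}-t_{N,i})}\big).$$
So the Newton polygon lies on or below the Hodge polygon. Weak admissibility gives the opposite
inequality, and the two polygons coincide.

Conversely, suppose that $t_{N,i}=t_{H,i}$ for all $i$. Let $(\DD_a)$ be the flag obtained by
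grouping the eigenvalues of $\varphi$ by increasing valuation, and let $l=\dim\DD_a$. Then
$$\sum_{i\le l}t_{H,i}\le t_H(\DD_a)\le t_N(\DD_a)=\sum_{i\le l}t_{H,i},$$
so the weights of $\DD_a$ are $t_{H,1},\dots,t_{H,l}$. Each quotient therefore has a single
weight, equal to the valuation of all its eigenvalues, and it is semistable of slope $0$.
Theorems~\ref{basis} and~\ref{refinement} give the required basis.
\end{proof}

This completes the proof of Theorem~\ref{main}. Part 1 consists of Theorems~\ref{basis}
and~\ref{orth}, and part 2 is Corollary~\ref{slopes}. Part 3 follows from Theorem~\ref{fixed} and
Proposition~\ref{effective}. Part 4 combines Proposition~\ref{divisors} with
Theorems~\ref{refinement} and~\ref{ordinary}.

\begin{thebibliography}{99}

\bibitem{berger02}
Laurent Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles},
Invent. Math. \textbf{148} (2002), 219--284.

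\bibitem{berger04}
Laurent Berger, \emph{Limites de repr\'esentations cristallines},
Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem{berger08}
Laurent Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules
filtr\'es}, Ast\'erisque \textbf{319} (2008), 13--38.

\bibitem{BLZ}
Laurent Berger, Hanfeng Li, and Hui June Zhu, \emph{Construction of some families of
$2$-dimensional crystalline representations}, Math. Ann. \textbf{329} (2004), 365--377.

\bibitem{BL}
K\^az{\i}m B\"uy\"ukboduk and Antonio Lei, \emph{Integral Iwasawa theory of Galois
representations for non-ordinary primes}, Math. Z. \textbf{286} (2017), 361--398.

\bibitem{CL}
Xavier Caruso and David Lubicz, \emph{Semi-simplifi\'ee modulo $p$ des repr\'esentations
semi-stables : une approche algorithmique}, arXiv:1309.4194.

\bibitem{GLL}
Rylan Gajek-Leonard and Antonio Lei, \emph{A canonical construction of signed $p$-adic
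$L$-functions for non-ordinary modular forms of weight $\le p+1$}, arXiv:2608.10911.

\bibitem{GL}
Alain Genestier and Vincent Lafforgue, \emph{Structures de Hodge--Pink pour les
$\varphi/\mathfrak S$-modules de Breuil et Kisin}, Compos. Math. \textbf{148} (2012), 751--789.

\bibitem{hellmann}
Eugen Hellmann, \emph{On families of weakly admissible filtered $\varphi$-modules and the adjoint
quotient of $\GL_d$}, arXiv:1102.0119.

\bibitem{kedlaya}
Kiran S. Kedlaya, \emph{Slope filtrations for relative Frobenius},
Ast\'erisque \textbf{319} (2008), 259--301.

\bibitem{kisin}
Mark Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number
theory, Progr. Math., vol.~253, Birkh\"auser, 2006, pp.~459--496.

\bibitem{laffaille}
Guy Laffaille, \emph{Groupes $p$-divisibles et modules filtr\'es : le cas peu ramifi\'e},
Bull. Soc. Math. France \textbf{108} (1980), 187--206.

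\bibitem{LLZ10}
Antonio Lei, David Loeffler, and Sarah Livia Zerbes, \emph{Wach modules and Iwasawa theory for
modular forms}, Asian J. Math. \textbf{14} (2010), 475--528.

\bibitem{LLZ11}
Antonio Lei, David Loeffler, and Sarah Livia Zerbes, \emph{Coleman maps and the $p$-adic
regulator}, Algebra Number Theory \textbf{5} (2011), 1095--1131.

\bibitem{divelem}
Bernadette Perrin-Riou, \emph{Note sur les diviseurs \'el\'ementaires du r\'egulateur d'Iwasawa},
arXiv:2002.00828.

\bibitem{PR}
Bernadette Perrin-Riou, \emph{Note sur les p\'eriodes d'Iwasawa associ\'ees \`a un
$\varphi$-module filtr\'e}, arXiv:2301.06430.

\bibitem{pollack}
Robert Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime},
Duke Math. J. \textbf{118} (2003), 523--558.

\bibitem{sprung}
Florian Sprung, \emph{On pairs of $p$-adic $L$-functions for weight-two modular forms},
Algebra Number Theory \textbf{11} (2017), 885--928.

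\end{thebibliography}
\end{document}
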